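\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\Ex{{\mathcal E}}
\renewcommand\rho\varrho

\newtheorem{thm}{THEOREM}
\newtheorem{lem}{LEMMA}

\begin{document}

\title{\bf A short proof of the lower bound on the ground state energy
of the low density Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seiringer and Yin proved that an on-site repulsion with scattering length
$a$ raises the ground state energy per site of a dilute Fermi gas on $\Z^3$
by at least $8\pi a\rho_u\rho_d$, to leading order, where $\rho_u$ and
$\rho_d$ are the two spin densities. We give a short, self-contained proof,
based on the canonical anticommutation relations, Schwarz's inequality and an
elementary bound on the density of states. It improves the relative error
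from $(a\rho^{1/3})^{1/15}$ to $(a\rho^{1/3})^{1/3}$, where
$\rho=\rho_u+\rho_d$, uniformly in the coupling constant and in the spin
polarization.
\end{abstract}

\section{Introduction}

To leading order, the energy of a dilute quantum gas depends on a repulsive
interaction only through its scattering length $a$. For spin $1/2$ fermions
in $\R^3$ this was established by Lieb, Seiringer and Solovej \cite{LSS}. The
corresponding statement for the Hubbard model on $\Z^3$ is that the ground
state energy per site equals
\begin{equation}\label{asym}
e_0(\rho_u,\rho_d)+8\pi a\rho_u\rho_d+o(\rho^2)
\end{equation}
as $\rho=\rho_u+\rho_d\to0$, with $e_0$ the energy of the free gas. The upper
bound in (\ref{asym}) is due to Giuliani \cite{G}, and the lower bound to
Seiringer and Yin \cite{SY}.

Our aim is a simpler proof of the lower bound. The argument in \cite{SY}, to
our knowledge the only one available on the lattice, rests on a version of
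Dyson's lemma \cite{D,LSS}. That lemma applies to well separated particles
only, and has to be supplemented by a Lieb--Thirring estimate on nearest
neighbor distances. The argument also uses the asymptotics of the lattice
Green's function, an a priori bound on the one-particle density matrix, and a
separate treatment of weak coupling. None of these is needed here.

In the continuum, second quantized methods have since led to another proof of
the leading order \cite{FGHP}, to optimal error bounds \cite{Gia}, and to the
next term of the expansion, the Huang--Yang correction \cite{GHNS1,GHNS2}.
The work closest to ours in method is that of Giacomelli, Hainzl, Nam and
Seiringer \cite{GHNS2}, which treats square-integrable potentials and
comparable spin densities. We explain below what we take from it.

\subsection{Model and Main Result}

The Hubbard Hamiltonian with coupling constant $0\le g\le\infty$ is
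\begin{equation}\label{defH}
H=-\sum_{i=1}^{N_u}\Delta_{x_i}-\sum_{j=1}^{N_d}\Delta_{y_j}
+g\sum_{i=1}^{N_u}\sum_{j=1}^{N_d}\delta_{x_i,y_j}\,,
\end{equation}
where $\Delta f(x)=\sum_{|y-x|=1}(f(y)-f(x))$ for $x\in\Z^3$. Wave functions
are antisymmetric in the $x_i$ and in the $y_j$ separately, and vanish unless
all particles are in $[1,L-1]^3$. For $g=\infty$ they must also vanish
whenever some $x_i$ equals some $y_j$. We write $E_0(N_u,N_d,L)$ for the
infimum of $\langle\Phi,H\Phi\rangle$ over normalized wave functions.

Let $E(k)=2\sum_{i=1}^3(1-\cos k^i)$ for $k\in[-\pi,\pi]^3$. The scattering
length is given by \cite{G,SY}
\begin{equation}\label{scl}
\frac1{8\pi a}=\frac1g+\gamma\,,\qquad
\gamma=\int_{[-\pi,\pi]^3}\frac1{2E(k)}\,\frac{dk}{(2\pi)^3}\,.
\end{equation}
For $\sigma\in\{u,d\}$ and $0\le\rho_\sigma\le1$, the Fermi energies
$\mu_\sigma\in[0,12]$ and the energy per site of the free gas are defined by
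$$
\int_{E(k)\le\mu_\sigma}\frac{dk}{(2\pi)^3}=\rho_\sigma\,,\qquad
e_0(\rho_u,\rho_d)=\sum_\sigma\int_{E(k)\le\mu_\sigma}E(k)\,
\frac{dk}{(2\pi)^3}\,.
$$

\begin{thm}\label{thm1}
There is an absolute constant $C$ with the following property. If
$0\le g\le\infty$, and $L\to\infty$ with $N_u/L^3\to\rho_u$ and
$N_d/L^3\to\rho_d$, then
\begin{equation}\label{main}
\liminf_{L\to\infty}\frac{E_0(N_u,N_d,L)}{L^3}\ge e_0(\rho_u,\rho_d)
+8\pi a\rho_u\rho_d\Big(1-C\big(a\rho^{1/3}\big)^{1/3}\Big)\,,
\end{equation}
where $\rho=\rho_u+\rho_d$.
\end{thm}

The mean of $E(k)$ is $6$, so $\gamma\ge1/12$ by Jensen's inequality. Hence
$a<1/2$, and $a\rho^{1/3}<1$ for all values of the parameters. Thus
Theorem~\ref{thm1} implies \cite[Theorem~1]{SY}, which is the same inequality
with exponent $1/15$ in place of $1/3$. Note that $C$ does not depend on the
ratio $\rho_u/\rho_d$. We do not expect the exponent to be optimal, since the
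Huang--Yang correction is of relative order $a\rho^{1/3}$.

The proof consists in estimating a single quantity $\beta^2$ from both sides.
It is the expected number of doubly occupied sites, computed with field
operators from which the high momenta have been removed. Let $\Ex$ be the
energy in excess of that of the free gas. Up to small errors,
Lemma~\ref{lem2} states that $\beta^2\le(1/g+\gamma)\Ex$, and
Lemma~\ref{lem3} that $\beta^2\ge\rho_uN_d$. Together they give
$\Ex\ge8\pi a\rho_uN_d$. The errors are controlled by $\Ex$ itself, which is
why no a priori estimates are required.

Several of the ideas come from earlier work. The use of the high momentum
kinetic energy to soften the interaction is from \cite{LSS,SY}. The Schwarz
inequalities in Lemma~\ref{lem2} are a form of the completion of squares in
\cite{GHNS2}, which builds on \cite{CHN}. From \cite{GHNS2} we also take the
device of bounding $T^*T$ by $T^*T+TT^*$ for an operator $T$ that is cubic in
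the fields. The cancellation of the terms of degree six in this sum underlies
Erdahl's representability conditions \cite{E}; see also \cite{H}. Separating a
thin shell around the Fermi surface, as in Lemma~\ref{lem3}, is a standard
step, cf.\ \cite{GS,LSS}. What makes the present proof short is the choice of
$\beta$, with one cutoff for both spins, and the fact that the simple bound of
Lemma~\ref{lem1} then suffices.

Section~\ref{sec:pre} fixes the notation, Section~\ref{sec:lem} contains the
three lemmas, and Section~\ref{sec:proof} combines them.

\section{Preliminaries}\label{sec:pre}

By symmetry we may assume that $\rho_u\ge\rho_d$. We may also assume that
$g<\infty$. Indeed, $E_0$ is nondecreasing in $g$, and the right side of
(\ref{main}) is continuous at $g=\infty$. The letter $C$ stands for various
absolute constants, and $[t]_+=\max\{t,0\}$.

\subsection{Notation}

Let $\Phi$ be a normalized ground state of $H$. Because of the Dirichlet
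condition, $\Phi$ can be regarded as a wave function on the torus
$\Lambda=(\Z/L\Z)^3$, with the same energy. From now on $x$ and $y$ run over
$\Lambda$, and $k$ runs over $(2\pi/L)\Z^3\cap(-\pi,\pi]^3$.

We use the usual fermionic annihilation operators
$c_{x\sigma}=L^{-3/2}\sum_ke^{ik\cdot x}\hat c_{k\sigma}$, and write
$\{A,B\}=AB+BA$. Inner products are antilinear in the first entry. The energy
of $\Phi$ is
\begin{equation}\label{sq}
E_0=\sum_{k,\sigma}E(k)\|\hat c_{k\sigma}\Phi\|^2+W\,,\qquad
W=g\sum_x\|c_{xd}c_{xu}\Phi\|^2\,.
\end{equation}

\subsection{Non-interacting Fermions}

Let $D(\lambda)$ be the density of states, that is, the probability density
of $E(k)$ when $k$ is uniformly distributed on $[-\pi,\pi]^3$. For any bounded
function $F$ with finitely many discontinuities, convergence of Riemann sums
gives
\begin{equation}\label{riem}
\lim_{L\to\infty}L^{-3}\sum_kF(E(k))=\int F(\lambda)D(\lambda)\,d\lambda\,.
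\end{equation}
We shall need the two bounds
\begin{equation}\label{dos}
D(\lambda)\le C\sqrt\lambda\,,\qquad \mu_u^{3/2}\le C\rho_u\,.
\end{equation}
To see the first, note that $D=\nu*\nu*\nu$, where
$\nu(t)=\pi^{-1}(t(4-t))^{-1/2}$ for $0<t<4$ and $\nu(t)=0$ otherwise. Only
the restriction of $\nu$ to $[0,\lambda]$ contributes to $D(\lambda)$, so
Young's inequality yields
$D(\lambda)\le(\int_0^\lambda\nu^{3/2})^2\le C\sqrt\lambda$. The second bound
holds because $E(k)\le|k|^2$, so that the Fermi sea contains the ball of
radius $\sqrt{\mu_u}/2<\pi$.

We define the excess energy by
$$
\Ex=E_0-\sum_\sigma\Big(\mu_\sigma N_\sigma-\sum_k[\mu_\sigma-E(k)]_+\Big)\,.
$$
By (\ref{riem}),
\begin{equation}\label{lim}
\liminf_{L\to\infty}L^{-3}\Ex=\liminf_{L\to\infty}L^{-3}E_0-e_0(\rho_u,\rho_d)\,.
\end{equation}
Since $\sum_k\|\hat c_{k\sigma}\Phi\|^2=N_\sigma$ and
$\|\hat c_{k\sigma}\Phi\|^2+\|\hat c^*_{k\sigma}\Phi\|^2=1$, it follows from
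(\ref{sq}) that
\begin{equation}\label{excess}
\Ex=W+\sum_{k,\sigma}\Big([E(k)-\mu_\sigma]_+\|\hat c_{k\sigma}\Phi\|^2
+[\mu_\sigma-E(k)]_+\|\hat c^*_{k\sigma}\Phi\|^2\Big)\,.
\end{equation}
In particular $\Ex\ge0$, which proves (\ref{main}) if $g=0$ or $\rho_u=0$. We
can therefore assume that $g>0$ and $\mu:=\mu_u>0$.

\subsection{Low and High Momenta}

Fix $0<\delta\le\mu$. We call $k$ \emph{low} if $E(k)\le\mu+\delta$, and
\emph{high} otherwise. For both spins we write
$c_{x\sigma}=p_{x\sigma}+q_{x\sigma}$, where
$$
p_{x\sigma}=L^{-3/2}\sum_{k\ {\rm low}}e^{ik\cdot x}\hat c_{k\sigma}\,,\qquad
q_{x\sigma}=L^{-3/2}\sum_{k\ {\rm high}}e^{ik\cdot x}\hat c_{k\sigma}\,.
$$
Every $p$ anticommutes with every $q$ and $q^*$, and
$$
\{p_{x\sigma},p^*_{y\tau}\}=\delta_{\sigma,\tau}P_{xy}\,,\qquad
\{q_{x\sigma},q^*_{y\tau}\}=\delta_{\sigma,\tau}(1-P)_{xy}\,,
$$
where the real symmetric matrix $P$ is the projection onto the low momenta.
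Its diagonal entries equal $r=L^{-3}\,\#\{k\ {\rm low}\}$, and hence
$\|p_{x\sigma}\|^2\le r$. The quantity to be estimated is
$$
\beta^2=\sum_x\|B_x\Phi\|^2\,,\qquad B_x=p_{xd}\,p_{xu}\,.
$$

Finally, we introduce the high momentum kinetic energies $K_\sigma$, the
number $n$ of particles with high momentum, and the number $h$ of holes deep
in the spin-up Fermi sea:
\begin{gather*}
K_\sigma=\sum_{k\ {\rm high}}(E(k)-\mu)\|\hat c_{k\sigma}\Phi\|^2\,,\\
n=\sum_\sigma\sum_{k\ {\rm high}}\|\hat c_{k\sigma}\Phi\|^2
=\sum_{x,\sigma}\|q_{x\sigma}\Phi\|^2\,,\qquad
h=\sum_{E(k)\le\mu-\delta}\|\hat c^*_{ku}\Phi\|^2\,.
\end{gather*}
Since $\mu_d\le\mu$, (\ref{excess}) implies that
\begin{equation}\label{budget}
W+K_u+K_d\le\Ex\,,\qquad n+h\le\Ex/\delta\,.
\end{equation}

\section{Auxiliary Lemmas}\label{sec:lem}

\subsection{Lemma One}

The first lemma says that multiplying $B_x$ by a high momentum creation
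operator, and summing over $x$, produces almost no constructive interference
between different sites.

\begin{lem}\label{lem1}
For any $k$ and $\sigma$, the operator
$T_{k\sigma}=\sum_xe^{-ik\cdot x}q^*_{x\sigma}B_x$ satisfies
$$
\|T_{k\sigma}\Phi\|^2\le\beta^2+2rn\,.
$$
\end{lem}

\begin{proof}
Write $T=T_{k\sigma}$ and $q_x=q_{x\sigma}$. Since $B_x$ commutes with $q_y$
and $q_y^*$,
$$
T^*T+TT^*=\sum_{x,y}e^{ik\cdot(x-y)}
\Big((1-P)_{xy}B_x^*B_y+q_y^*[B_y,B_x^*]q_x\Big)\,.
$$
With $A_\tau=p_{y\tau}p^*_{x\tau}$ we have $B_yB_x^*=A_uA_d$ and
$B_x^*B_y=(P_{xy}-A_u)(P_{xy}-A_d)$. Therefore
$$
[B_y,B_x^*]=P_{xy}(A_u+A_d)-(P_{xy})^2\,.
$$
In terms of the vectors $\phi_x=e^{-ik\cdot x}B_x\Phi$ and
$\xi_x=e^{ik\cdot x}q_x\Phi$, this gives
\begin{align*}
\|T\Phi\|^2+\|T^*\Phi\|^2={}&\sum_{x,y}(1-P)_{xy}\langle\phi_x,\phi_y\rangle
+\sum_\tau\sum_{x,y}P_{xy}\langle p^*_{y\tau}\xi_y,p^*_{x\tau}\xi_x\rangle\\
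&-\sum_{x,y}(P_{xy})^2\langle\xi_y,\xi_x\rangle\,.
\end{align*}
The last sum is nonnegative, because the entrywise square of a positive
semidefinite matrix is positive semidefinite. As $0\le P\le1$, the first two
terms are at most
\[
\sum_x\|\phi_x\|^2+\sum_{x,\tau}\|p^*_{x\tau}\xi_x\|^2
\le\beta^2+2r\sum_x\|\xi_x\|^2\le\beta^2+2rn\,.\qedhere
\]
\end{proof}

\subsection{Lemma Two}

The upper bound on $\beta$ takes the place of Dyson's lemma. It is here that
the scattering length appears.

\begin{lem}\label{lem2}
With $\Gamma=(2L^3)^{-1}\sum_{k\ {\rm high}}(E(k)-\mu)^{-1}$,
$$
\beta\le\sqrt{(1/g+\Gamma)\,\Ex}+2\sqrt{2rn}\,.
$$
\end{lem}

\begin{proof}
Let $b=\sqrt{\beta^2+2rn}$. We insert the identity
$$
B_x=c_{xd}c_{xu}-(p_{xd}q_{xu}+q_{xd}p_{xu})-q_{xd}q_{xu}
$$
into the second entry of $\beta^2=\sum_x\langle B_x\Phi,B_x\Phi\rangle$. By
Schwarz's inequality and $\|p_{x\sigma}\|^2\le r$, the first two terms
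contribute at most $\beta\sqrt{W/g}$ and $\beta\sqrt{2rn}$, respectively. The
third contributes $-I$, where
$$
I=\sum_x\langle B_x\Phi,q_{xd}q_{xu}\Phi\rangle
=L^{-3/2}\sum_{k\ {\rm high}}\langle T_{kd}\Phi,\hat c_{ku}\Phi\rangle\,.
$$
Schwarz's inequality and Lemma~\ref{lem1} give
$$
|I|^2\le\frac{K_u}{L^3}\sum_{k\ {\rm high}}\frac{\|T_{kd}\Phi\|^2}{E(k)-\mu}
\le2\Gamma K_u\,b^2\,.
$$
Since $q_{xd}q_{xu}=-q_{xu}q_{xd}$, the same argument with $T_{ku}$ shows that
$|I|^2\le2\Gamma K_d\,b^2$. Averaging the two bounds, we get
$|I|\le b\sqrt{\Gamma(K_u+K_d)}$. As $\beta\le b$ and $2rn\le b\sqrt{2rn}$,
we conclude that
$$
b^2=\beta^2+2rn\le b\Big(\sqrt{W/g}+\sqrt{\Gamma(K_u+K_d)}+2\sqrt{2rn}\Big)\,.
$$
By Schwarz's inequality and (\ref{budget}), the first two square roots add up
to at most $\sqrt{(1/g+\Gamma)\Ex}$. Since $\beta\le b$, the claim follows.
\end{proof}

\subsection{Lemma Three}

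The lower bound on $\beta$ expresses the fact that a spin-down particle meets
an almost full Fermi sea of spin-up particles.

\begin{lem}\label{lem3}
With $s=L^{-3}\,\#\{k:\mu-\delta<E(k)\le\mu+\delta\}$,
$$
\beta^2\ge(r-2s)N_d-2r(n+h)\,.
$$
\end{lem}

\begin{proof}
Since $\{p_{xu},p^*_{xu}\}=r$,
$$
\|B_x\Phi\|^2=r\|p_{xd}\Phi\|^2-\|p^*_{xu}p_{xd}\Phi\|^2\,.
$$
Write $p_{xu}=v_x+w_x$, where $v_x$ contains the momenta with
$E(k)\le\mu-\delta$, and $w_x$ the remaining low momenta. Then
$\|w_x\|^2\le s$, and $v_x^*$ anticommutes with $p_{xd}$. Hence
$$
\|p^*_{xu}p_{xd}\Phi\|^2\le2r\|v_x^*\Phi\|^2+2s\|p_{xd}\Phi\|^2\,.
$$
Now sum over $x$, using $\sum_x\|v_x^*\Phi\|^2=h$ and
$N_d-n\le\sum_x\|p_{xd}\Phi\|^2\le N_d$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec:proof}

Lemmas~\ref{lem2} and~\ref{lem3}, together with $n+h\le\Ex/\delta$, give
\begin{equation}\label{finite}
(r-2s)N_d\le\Big(\beta+\sqrt{2r\Ex/\delta}\Big)^2
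\le\Ex\Big(\sqrt{1/g+\Gamma}+3\sqrt{2r/\delta}\Big)^2\,.
\end{equation}
It remains to estimate the numbers $r$, $s$ and $\Gamma$, which depend only on
the dispersion relation.

Let $\delta=\theta\mu$, with $0<\theta\le1$ independent of $L$. By
(\ref{riem}), $r$, $s$ and $\Gamma$ have limits $\bar r$, $\bar s$ and
$\bar\Gamma$ as $L\to\infty$. From (\ref{dos}) we obtain
$$
\rho_u\le\bar r\le C\mu^{3/2}\,,\qquad
\bar s\le C\delta\sqrt\mu\le C\theta\rho_u\,,
$$
and
\begin{align*}
\bar\Gamma&=\frac12\int_{\mu+\delta}^\infty
\Big(\frac1\lambda+\frac\mu{\lambda(\lambda-\mu)}\Big)D(\lambda)\,d\lambda\\
&\le\gamma+C\mu\int_{\mu+\delta}^\infty\frac{d\lambda}{(\lambda-\mu)^{3/2}}
\le\gamma+C\sqrt{\mu/\theta}\,.
\end{align*}
Since $\sqrt\mu\le C\rho^{1/3}$ and $\theta\le1$, both $\bar r/\delta$ and
$\bar\Gamma-\gamma$ are at most $C\rho^{1/3}/\theta$. Recalling that
$1/g+\gamma=(8\pi a)^{-1}$ and $\Ex\ge0$, we deduce from (\ref{finite}) that
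\begin{align*}
\liminf_{L\to\infty}\frac{\Ex}{L^3}
&\ge\frac{8\pi a\rho_u\rho_d\,[1-C\theta]_+}
{\big(1+C\sqrt{a\rho^{1/3}/\theta}\,\big)^2}\\
&\ge8\pi a\rho_u\rho_d\Big(1-C\theta-C\sqrt{a\rho^{1/3}/\theta}\Big)\,.
\end{align*}
We choose $\theta=(a\rho^{1/3})^{1/3}$, which is less than $1$. In view of
(\ref{lim}), this proves (\ref{main}).\hfill$\Box$

\end{document}
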